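\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[$P(\omega)/\mathrm{Fin}$ between $\ell_p$ and $\ell_q$]{A short proof that $P(\omega)/\mathrm{Fin}$ embeds into the Borel equivalence relations between $\ell_p$ and $\ell_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yin proved that $P(\omega)/\mathrm{Fin}$ embeds into the Borel equivalence relations that lie above $\R^\omega/\ell_p$ and below every $\R^\omega/\ell_q$ with $q>p$. We give a short, self-contained proof. The relations come from one explicit $\ell_p$-sum of renormings of $\ell_p$. The reductions between them only rearrange coordinates, and nonreducibility follows from the Baire category theorem and H\"older's inequality.
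\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $E'$ be equivalence relations on Polish spaces. A map $\theta$ is a \emph{reduction} of $E$ to $E'$ if $x\,E\,y\Leftrightarrow\theta(x)\,E'\,\theta(y)$. We write $E\le_B E'$ if there is a Borel reduction. The relation $x-y\in\ell_p$ on $\R^\omega$ is denoted by $\R^\omega/\ell_p$. For $U,V\subseteq\omega$, the notation $U\subseteq^*V$ means that $U\setminus V$ is finite. We give a new proof of the following theorem.

\begin{theorem}[Yin {\cite[Theorem 1.1]{Yin}}]\label{main}
Let $1\le p<\infty$. There are Borel equivalence relations $E_U$, for $U\subseteq\omega$, such that
\[
\R^\omega/\ell_p\le_B E_U\le_B\R^\omega/\ell_q\qquad\text{whenever }p<q<\infty,
\]
and such that $U\subseteq^*V\Longleftrightarrow E_U\le_B E_V$ for all $U,V\subseteq\omega$.
\end{theorem}

Letting $U$ range over an almost disjoint family of size continuum gives continuum many pairwise incomparable relations between $\R^\omega/\ell_p$ and $\R^\omega/\ell_q$, which is \cite[Corollary 1.2]{Yin}.

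\subsection*{Previous work}
Louveau and Veli\v{c}kovi\'c \cite{LV} embedded $P(\omega)/\mathrm{Fin}$ into the Borel equivalence relations. Dougherty and Hjorth \cite{DH} proved that, for $1\le p,q<\infty$, we have $\R^\omega/\ell_p\le_B\R^\omega/\ell_q$ exactly when $p\le q$. M\'atrai \cite{Mat} studied the relations $\mathbf E_f$ on $[0,1]^\omega$ given by $\sum_n f(|x_n-y_n|)<\infty$, and embedded every chain of $P(\omega)/\mathrm{Fin}$ between $\R^\omega/\ell_p$ and $\R^\omega/\ell_q$. Ding and Yin \cite{DY} found an antichain of size continuum there when $p=1$.

The only earlier proof of Theorem~\ref{main} that I know is Yin's. It uses relations $\mathbf E_f$ and rests on two technical theorems of M\'atrai. The first is a reducibility criterion \cite[Theorem 16]{Mat}, whose hypotheses Yin verifies by a long series of estimates. The second is a nonreducibility criterion \cite[Theorem 18]{Mat}. Yin needs it in a strengthened form, which is obtained by going through M\'atrai's proof again.

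\subsection*{What is new}
The contribution of this paper is the proof, which differs from Yin's in two ways.

First, we use a different family. Each $n\in U$ contributes its own copy of $\ell_p$, with an explicit equivalent norm. The implication $U\subseteq^*V\Rightarrow E_U\le_BE_V$, the longest part of Yin's argument, becomes immediate. We do not reprove the further results in \cite{Yin} about particular relations $\mathbf E_f$.

Second, we prove nonreducibility directly. The usual method \cite{DH,Mat,Ma} first turns a Borel reduction into a ``modular'' one, which acts coordinate by coordinate. We skip that construction and estimate the given reduction from above and from below at one pair of points.

No earlier result on Borel reducibility is used. Besides the Baire category theorem and elementary inequalities, we need only two textbook facts \cite[3.11 and 8.38]{Kec}. A $G_\delta$ subspace of a Polish space is Polish. A Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set.

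\subsection*{Sources of ideas}
Switching on rapidly separating blocks according to a set $U$ is the scheme of \cite{LV}. Our relations are Schauder equivalence relations in the sense of Ding \cite{Ding}. Unit vectors in the source are compared with disjoint blocks in the target in \cite{DH,Ma}. Snowflake curves were used for reductions in \cite{DH}; Lemma~\ref{snow} is a standard embedding of Assouad type, compare \cite{AB,As}. In Section~\ref{non}, Step~2 is a variant of Hjorth's orbit continuity lemma (\cite{Hj}; see \cite[Lemma 2.5]{LP}), followed by the Corson--Klee trick of subdividing a segment. Step~3 is a classical gliding hump argument.

\section{The relations}

Fix $1\le p<\infty$. For $n\in\omega$ define $p_n$, $\eps_n$ and $m_n$ by
\[
p/p_n=1-2^{-n},\qquad \eps_n=2^{-2^n},\qquad m_n=2^{4^n}.
\]
Thus $p_0=\infty$, and $p_n$ decreases to $p$. All norms below may take the value $\infty$. For $z\in\R^\omega$ put
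\[
\rho_n(z)=\|z\|_{p_n}^p+\eps_n\|z\|_p^p .
\]
Since $\|z\|_{p_n}\le\|z\|_p$, we have
\begin{equation}\label{equiv}
\eps_n\|z\|_p^p\le\rho_n(z)\le2\|z\|_p^p .
\end{equation}
For an array $x\in\R^{\omega\times\omega}$ with rows $x_n=x(n,\cdot)$, put
\[
\|x\|=\Big(\sum_n\rho_n(x_n)\Big)^{1/p}.
\]
Let $R_U$ be the space of arrays $x$ with $x_n=0$ for all $n\notin U\cup\{0\}$. It is Polish in the product topology, and all topological terms refer to that topology. Define $E_U$ on $R_U$ by
\[
x\,E_U\,y\iff\|x-y\|<\infty .
\]

For $F\subseteq\omega\times\omega$, let $\one_F$ be the indicator of $F$, and let $Fx$ be the array that equals $x$ on $F$ and $0$ on the complement $F^c$. We use three elementary properties.

\begin{enumerate}
\item[(N1)] $\|\cdot\|$ is homogeneous, satisfies the triangle inequality, and is finite on finitely supported arrays. Also $\|x\|=\sup\{\|Fx\|:F\text{ finite}\}$, so $\|\cdot\|$ is lower semicontinuous.
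\item[(N2)] If $\|x\|<\infty$, then $\|F^cx\|\to0$ as the finite set $F$ increases to $\omega\times\omega$.
\item[(N3)] $\|\one_A\|\ge1$ if $A$ is nonempty, and $\|\one_A\|=\infty$ if $A$ is infinite.
\end{enumerate}

Property (N1) follows from Minkowski's inequality and monotone convergence, and (N2) follows from \eqref{equiv} and dominated convergence. For (N3), a row that meets $A$ contributes at least $1$ to $\|\one_A\|^p$, and a row that meets $A$ in an infinite set contributes $\infty$. By (N1), $E_U$ is an $F_\sigma$ equivalence relation.

The next lemma separates row $n$ from all the other rows taken together. In row $n$, a sum of $m_n$ unit vectors is short. In the other rows, any sum of $m_n$ disjointly supported vectors of norm one is much longer.

\begin{lemma}\label{gap}
Let $n\ge1$ and $m=m_n$.
\begin{enumerate}
\item[(a)] If $A\subseteq\{n\}\times\omega$ has $m$ elements, then $\|\one_A\|^p=2\eps_nm$.
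\item[(b)] If $w$ is an array with $w_n=0$, and $F_1,\dots,F_m\subseteq\omega\times\omega$ are pairwise disjoint, then
\[
\|w\|^p\ge\tfrac12\sqrt{\eps_n}\,\sum_{j=1}^m\|F_jw\|^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $m^{2^{-n}}=1/\eps_n$. Hence $\|\one_A\|^p=m^{1-2^{-n}}+\eps_nm=2\eps_nm$, which is (a).

We prove (b) row by row. Fix $k\ne n$, and let $z$ and $z^j$ be the $k$th rows of $w$ and $F_jw$. By disjointness, $\sum_j\|z^j\|_p^p\le\|z\|_p^p$. If $k<n$, then $\eps_k\ge\sqrt{\eps_n}$, so \eqref{equiv} gives
\[
\sum_j\rho_k(z^j)\le2\|z\|_p^p\le2\eps_n^{-1/2}\rho_k(z).
\]
If $k>n$, then H\"older's inequality gives
\[
\sum_j\|z^j\|_{p_k}^p\le m^{1-p/p_k}\Big(\sum_j\|z^j\|_{p_k}^{p_k}\Big)^{p/p_k}
\le m^{2^{-n-1}}\|z\|_{p_k}^p=\eps_n^{-1/2}\|z\|_{p_k}^p,
\]
so $\sum_j\rho_k(z^j)\le\eps_n^{-1/2}\rho_k(z)$. Now sum over $k\ne n$.
\end{proof}

\section{The reductions}

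\begin{proposition}\label{mono}
If $U\subseteq^*V$, then $E_U\le_BE_V$. Moreover, $\R^\omega/\ell_p\le_BE_U$ for every $U$.
\end{proposition}

\begin{proof}
Given $x\in R_U$, interleave the finitely many rows indexed by $\{0\}\cup(U\setminus V)$ into one sequence. Put this sequence in row $0$, replace the other interleaved rows by zero, and keep all remaining rows. This defines a continuous linear map $R_U\to R_V$. By \eqref{equiv}, an array has finite norm if and only if its image does, so the map is a reduction. Likewise, placing $z\in\R^\omega$ in row $0$, with zeros elsewhere, reduces $\R^\omega/\ell_p$ to $E_U$.
\end{proof}

\begin{lemma}\label{snow}
Let $p\le p'<q<\infty$. For $r\in[p,p']$ define $\Phi_r:\R\to\mathbb C^{\mathbb Z}$ by
\[
\Phi_r(t)=\big(2^{-kr/q}\exp(i2^kt)\big)_{k\in\mathbb Z}.
\]
There is a constant $K\geq 1$, independent of $r$, such that for all $s,t\in\R$,
\[
K^{-1}|s-t|^r\le\|\Phi_r(s)-\Phi_r(t)\|_q^q\le K|s-t|^r .
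\]
\end{lemma}

\begin{proof}
For $u=|s-t|>0$ we have
\[
u^{-r}\,\|\Phi_r(s)-\Phi_r(t)\|_q^q=\sum_{k\in\mathbb Z}(2^ku)^{-r}\,|\exp(i2^ku)-1|^q .
\]
The sum is unchanged when $u$ is doubled, so we may assume $1\le u<2$. The term $k=0$ is then at least $2^{-q}|\exp(i)-1|^q>0$. Since $|\exp(iv)-1|\le\min(2,|v|)$, the whole sum is at most $2^q\sum_{k\ge0}2^{-kp}+2^q\sum_{k<0}2^{k(q-p')}<\infty$.
\end{proof}

\begin{proposition}\label{upper}
If $p<q<\infty$, then $E_U\le_B\R^\omega/\ell_q$ for every $U$.
\end{proposition}

\begin{proof}
Choose $N\ge1$ with $p_N<q$. By Proposition~\ref{mono} we may assume $U=\{n:n\ge N\}$. For $0\le b\le1$ and $n\ge1$ we have
\[
b\le b^{1-2^{-n}}\le b+2^{-n},
\]
where the second inequality follows from the weighted AM--GM inequality. Hence, for any $b_n\in[0,\infty]$, the series $\sum_{n\ge N}b_n$ and $\sum_{n\ge N}b_n^{p/p_n}$ converge or diverge together. Take $b_n=\|x_n\|_{p_n}^{p_n}$, and use \eqref{equiv} for row $0$. It follows that $x\in R_U$ has finite norm if and only if
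\[
\sum_{n}\eps_n\|x_n\|_p^p+\sum_{n\ge N}\|x_n\|_{p_n}^{p_n}<\infty .
\]
Written out in coordinates, this sum has the form $\sum_{j\in\omega}|L_j(x)|^{r_j}$, where each $L_j$ is a scalar multiple of a coordinate functional and $r_j\in[p,p_N]$. By Lemma~\ref{snow},
\[
x\,E_U\,y\iff\sum_j\big\|\Phi_{r_j}(L_j(x))-\Phi_{r_j}(L_j(y))\big\|_q^q<\infty .
\]
So listing the real and imaginary parts of all coordinates of all the $\Phi_{r_j}(L_j(x))$ gives a continuous reduction of $E_U$ to $\R^\omega/\ell_q$.
\end{proof}

\section{Nonreducibility}\label{non}

\begin{proposition}\label{rigid}
If $E_U\le_BE_V$, then $U\subseteq^*V$.
\end{proposition}

\begin{proof}
Let $\theta:R_U\to R_V$ be a Borel reduction. Enumerate the coordinate unit vectors of $R_U$ without repetition as $e_0,e_1,\dots$, and define a Borel function $\lambda:R_U\to[0,\infty]$ by
\[
\lambda(x)=\liminf_{k\to\infty}\|\theta(x+e_k)-\theta(x)\| .
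\]
Let $\Gamma$ be the countable group of finitely supported rational arrays in $R_U$. Choose a dense $G_\delta$ set $D\subseteq R_U$ such that $\theta|_D$ and $\lambda|_D$ are continuous. After intersecting the $\Gamma$-translates of $D$, we may assume $D+\Gamma=D$. Then $x+e_k\to x$ within $D$ for every $x\in D$.

\medskip
\noindent\textbf{Step 1.} \emph{There are $c>0$ and a nonempty open set $G\subseteq R_U$ such that $\lambda>2c$ on $D\cap G$.}

\smallskip
Otherwise $\lambda$ vanishes on $D$, by continuity. Fix a complete compatible metric $d$ on $D$ and a point $x^0\in D$. Recursively choose $k_0<k_1<\cdots$ so that the points $x^{j+1}=x^j+e_{k_j}$ satisfy
\[
d(x^{j+1},x^j)<2^{-j}\qquad\text{and}\qquad\|\theta(x^{j+1})-\theta(x^j)\|<2^{-j}.
\]
This is possible because the first condition holds for all large $k_j$, and the second holds for infinitely many $k_j$, as $\lambda(x^j)=0$. The points $x^j$ converge to some $x\in D$. Hence $\theta(x^j)\to\theta(x)$, and $\|\theta(x)-\theta(x^0)\|\le2$ by (N1). But $\|x-x^0\|=\infty$ by (N3). This is impossible for a reduction.

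\medskip
\noindent\textbf{Step 2.} \emph{There are $C>0$ and a nonempty open set $O\subseteq G$ such that}
\begin{equation}\label{lip}
\|\theta(x+g)-\theta(x)\|\le C\|g\|\quad\text{whenever }g\in\Gamma,\ \|g\|\ge1\text{ and }x,\,x+g\in D\cap O .
\end{equation}

By (N1), the set $Z=\{(x,y)\in(D\cap G)^2:\|x-y\|\le1\}$ is closed in $(D\cap G)^2$, so it is a nonempty Polish space. Since $\theta$ is a reduction, $Z$ is covered by its closed subsets $\{\|\theta(x)-\theta(y)\|\le M\}$ for $M=1,2,\dots$. By the Baire category theorem, there are $M$ and open sets $W,W'\subseteq G$ such that $Z'=Z\cap(W\times W')$ is nonempty and
\[
\|\theta(x)-\theta(y)\|\le M\qquad\text{for all }(x,y)\in Z'.
\]
Pick $(a,b)\in Z'$. Truncate $b-a$ to a large finite set, shrink it slightly, and approximate its entries by rationals. This gives $h\in\Gamma$ with $\|h\|<1$ and $a+h\in W'$. Put $\delta=1-\|h\|$, and let $O$ be a convex open neighbourhood of $a$ with $O\subseteq W$ and $O+h\subseteq W'$.

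If $x,y\in D\cap O$ and $\|x-y\|\le\delta$, then both $(x,x+h)$ and $(y,x+h)$ lie in $Z'$, so $\|\theta(x)-\theta(y)\|\le2M$. Now let $x$ and $g$ be as in \eqref{lip}. Cut the segment from $x$ to $x+g$ into $\lceil\|g\|/\delta\rceil\le2\|g\|/\delta$ equal pieces. The division points lie in $O$ by convexity, and in $D$ because $\Gamma$ contains all rational multiples of $g$. Summing over the pieces gives \eqref{lip} with $C=4M/\delta$.

\medskip
\noindent\textbf{Step 3.} \emph{Fix $a\in D\cap O$ and $n\in U$. For every $m$ there are a set $A\subseteq\{n\}\times\omega$ of size $m$ and pairwise disjoint finite sets $F_1,\dots,F_m$ such that $a+\one_A\in O$ and the array $w=\theta(a+\one_A)-\theta(a)$ satisfies $\|F_jw\|>c$ for $1\le j\le m$.}

\smallskip
We use induction on $m$, starting with $A=\emptyset$. Given $A,F_1,\dots,F_m$ and $w$, put $x=a+\one_A\in D\cap O$. Since $x\,E_U\,a$, we have $\|w\|<\infty$. By (N2) there is a finite set $F\supseteq F_1\cup\dots\cup F_m$ with $\|F^cw\|<c$.

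Let $v^k=\theta(x+e_k)-\theta(x)$. Then $v^k\to0$ coordinatewise because $\theta|_D$ is continuous, while $\liminf_k\|v^k\|>2c$ by Step~1. So for all large $k$ we have $x+e_k\in O$, $\|F_j(w+v^k)\|>c$ for $1\le j\le m$, and
\[
\|F^c(w+v^k)\|\ge\|v^k\|-\|Fv^k\|-\|F^cw\|>c .
\]
Choose such a $k$ for which $e_k$ is supported at a point of $(\{n\}\times\omega)\setminus A$, and add that point to $A$. This replaces $w$ by $w+v^k$. By (N1) there is a finite set $F_{m+1}\subseteq F^c$ with $\|F_{m+1}(w+v^k)\|>c$, which completes the induction.

\medskip
\noindent\textbf{Conclusion.} Let $n\in U\setminus V$ with $n\ge1$, and apply Step~3 with $m=m_n$. Since $w\in R_V$, we have $w_n=0$. By Lemma~\ref{gap} and \eqref{lip},
\[
\tfrac12\sqrt{\eps_n}\;m\,c^p\;\le\;\|w\|^p\;\le\;C^p\|\one_A\|^p\;=\;2C^p\eps_n\,m .
\]
Thus $\sqrt{\eps_n}\ge c^p/(4C^p)$. The constants $c$ and $C$ do not depend on $n$, and $\eps_n\to0$. Hence $U\setminus V$ is finite.
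\end{proof}

Propositions \ref{mono}, \ref{upper} and \ref{rigid} together prove Theorem~\ref{main}.

\begin{remark}
Steps 1--3 use only the properties (N1)--(N3) of the source and target norms. Applied to a Borel reduction of $\R^\omega/\ell_q$ to $\R^\omega/\ell_p$, they give $cm^{1/p}\le Cm^{1/q}$ for all $m$, and so $q\le p$. Thus the same argument also proves the nonreducibility theorem of Dougherty and Hjorth.
\end{remark}

\end{document}
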